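# A short proof of Case's sharp weighted Sobolev trace inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case proved that, for suitable boundary operators, the Dirichlet-to-Neumann map of a power of the weighted Laplacian on the half space is diagonal, with fractional Laplacians as entries. He deduced sharp trace inequalities involving all the Dirichlet data. We give a short, elementary proof for every non-integer order and every dimension, with the same operators, constants and equality cases. The main step, the symmetry of the Dirichlet form, follows from a parity and degree count.

## 1. Background and what is new

Caffarelli and Silvestre [3] realized $(-\Delta)^\gamma$, $0<\gamma<1$, as a Dirichlet-to-Neumann operator. R. Yang [12] and Case–Chang [5] treated higher orders under extra boundary conditions. Case [4] removed those conditions and obtained the theorem stated in Section 2. I know of two proofs of results of this strength.

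* **Case [4]** constructs solutions by Graham–Zworski scattering theory [9], after conjugating the weighted poly-Laplacian to a product of shifted hyperbolic Laplacians. He proves the symmetry of the Dirichlet form by computing every boundary coefficient. This takes two Gamma-function summation identities and the rearrangement of triple sums [4, Proposition 3.4 and Theorem 3.6].
* **Flynn, Lu and Q. Yang [7]** define boundary operators on Poincaré–Einstein manifolds and obtain the corresponding results, including a half-space version, for $\gamma<n/2$. They use scattering theory and a Green identity for a product of shifted Laplacians. Gong, Yang and Zhang [8] apply this method on the ball for all non-integer $\gamma$, and describe the proof of symmetry as "intricate and highly nontrivial".

Cora–Musina [6] and Musina–Nazarov [11] avoid scattering theory, but their sharp inequalities concern even functions and the single trace $U(\cdot,0)$.

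The theorem below is Case's; the proof is new. As in [3, 6, 11], I reduce to an ordinary differential equation. Its decaying solutions are the Fourier transforms of Case's scattering solutions. Two short arguments then replace the machinery above.

1. One two-term recurrence gives all solutions of the equation (Lemma 1). The special case $y^\gamma K_\gamma(y)$ is in [11].
2. The boundary coefficients in Green's formula are never computed. Testing the formula on two decaying solutions shows that each possibly nonzero coefficient is minus an inner product, and so is symmetric (Lemma 2).

No scattering theory, operator factorization or summation identity is needed, and no result of [4] is used. We use these standard facts about Bessel functions of non-integer order [13, §§10.25–10.32]:

$$I_\nu(y)=\sum_{\ell\ge0}\frac{(y/2)^{\nu+2\ell}}{\ell!\,\Gamma(1+\nu+\ell)},\qquad K_\nu=\frac{\pi(I_{-\nu}-I_\nu)}{2\sin\pi\nu},\qquad 2(y/2)^\nu K_\nu(y)=\int_0^\infty e^{-t-y^2/4t}\,t^{\nu-1}dt,$$

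and $K_\nu$ decays exponentially with all its derivatives. As in [4], the final $L^p$ and exponential inequalities also use the theorems of Lieb and Beckner.

## 2. Statement

Fix $n\ge1$ and a non-integer $\gamma>0$. Write $\gamma=k-1+s$ with $k$ an integer and $0<s<1$. On $\mathbb R^{n+1}_+=\{(x,y):y>0\}$ put

$$m=1-2s,\qquad T=y^{-m}\partial_y\,y^m\partial_y,\qquad \Delta_m=\Delta_x+T.$$

Let $\mathcal C=C^\infty_{\rm even}+y^{2s}C^\infty_{\rm even}$. Here $C^\infty_{\rm even}$ consists of the real smooth functions on the closed half space whose Taylor series at $y=0$ is even in $y$.

### Boundary operators

We list Case's even and odd operators in a single sequence. With $(z)_j$ the rising factorial, define

$$\begin{aligned}
D_{2j}&=(-T)^j, & a_{2j}&=2j, & g_{2j}&=(-4)^j j!\,(1-s)_j,\\
D_{2j+1}&=-y^m\partial_y(-T)^j,\quad & a_{2j+1}&=2j+2s,\quad & g_{2j+1}&=-2(-4)^j j!\,(s)_{j+1}.
\end{aligned}$$

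The weights $\omega_r=y^{(-1)^rm}$ and their reciprocals are integrable at $0$, and

$$\partial_yD_{r-1}=(-1)^r\omega_rD_r. \tag{1}$$

The operator $D_r$ lowers homogeneity by $a_r$. Since $Ty^a=a(a-2s)y^{a-2}$, we have $D_ry^{a_i}|_{y=0}=g_r\delta_{ri}$. Thus $g_r^{-1}D_rU|_{y=0}$ is the coefficient of $y^{a_r}$ in the expansion of $U\in\mathcal C$.

For $0\le r<2k$ set

$$r'=2k-1-r,\qquad \nu_r=\gamma-a_r.$$

Then $\nu_r\notin\mathbb Z$, $\nu_{r'}=-\nu_r$ and $\lfloor\nu_r\rfloor=k-1-r$. In particular $\nu_r>0$ exactly when $r<k$. Define $B_r:\mathcal C\to C^\infty(\mathbb R^n)$ recursively by

$$\frac{D_rU|_{y=0}}{g_r}=\sum_{i+2\ell=r}\frac{(-\Delta_x/4)^\ell}{\ell!\,(1-\nu_i)_\ell}\,\frac{B_iU}{g_i}. \tag{2}$$

This is [4, Definition 3.1], with $B_r=B^{2\gamma}_{a_r}$. To see this, multiply (2) by $g_r$ and note that, for $r=2j$ (upper sign) or $r=2j+1$ (lower sign),

$$\frac{g_r}{(-4)^\ell\,\ell!\,g_{r-2\ell}}=\binom j\ell\frac{\Gamma(1+j\mp s)}{\Gamma(1+j-\ell\mp s)}.$$

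The *Dirichlet data* of $U$ are $B_0U,\dots,B_{k-1}U$. Case's Dirichlet form, with the sign convention of the introduction of [4], is

$$\mathcal Q(U,V)=\iint U\,(-\Delta_m)^kV\;y^m\,dx\,dy+\sum_{r<k}(-1)^r\int_{\mathbb R^n}B_rU\,B_{r'}V\,dx. \tag{3}$$

The constants are

$$\kappa_r=4^{-\nu_r}\frac{\Gamma(-\nu_r)}{\Gamma(\nu_r)}\frac{g_{r'}}{g_r},\qquad c_r=(-1)^r\kappa_r.$$

For $r<k$ we have $c_r>0$, because $\Gamma(-\nu_r)$ has sign $(-1)^{k-r}$ and $g_{r'}/g_r$ has sign $(-1)^k$. Inserting the values of $g_r$ gives $c_{2j}=c_{\gamma,j}$ and $c_{2j+1}=d_{\gamma,j}$, the constants of [4, Theorem 5.2].

### Function spaces

A hat denotes the unitary Fourier transform in $x$. For $\nu>0$, let $\dot H^\nu\supset H^\nu$ be the space of tempered distributions $f$ with $\hat f\in L^1_{\rm loc}$ and

$$[f]_\nu^2:=\int|\xi|^{2\nu}|\hat f|^2\,d\xi<\infty.$$

Thus $[f]_\nu^2$ is the energy $\int f(-\Delta_x)^\nu f\,dx$. Put

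$$\langle U,V\rangle=\sum_{j=0}^k\binom kj\iint\nabla_x^{k-j}D_jU\cdot\nabla_x^{k-j}D_jV\;\omega_j\,dx\,dy,\qquad \|U\|^2=\langle U,U\rangle.$$

For $m=0$ this is $\|U\|^2=\iint|\nabla^kU|^2$. Let $\mathcal H$ be the space of $U\in\mathcal C$ with $\|U\|<\infty$ whose Dirichlet data are tempered and have locally integrable Fourier transforms.

The space $\mathcal H$ contains Case's class $\mathcal C\cap W^{k,2}(\mathbb R^{n+1}_+,y^m)$; see Section 5. Some growth condition, implicit in [4], is necessary for uniqueness, since $y^{2\gamma}$ solves $\Delta_m^kU=0$ with zero Dirichlet data.

**Theorem.**

**(a) Symmetry.** *There are real constants $R_{ij}=R_{ji}$, depending only on $\gamma$, such that for compactly supported $U,V\in\mathcal C$,*

$$\mathcal Q(U,V)=\langle U,V\rangle+\sum_{i,j<k}R_{ij}\int(-\Delta_x)^{\nu_i/2}B_iU\;(-\Delta_x)^{\nu_j/2}B_jV\,dx. \tag{4}$$

*The right side is a bounded symmetric form on $\mathcal H$. We use it to define $\mathcal Q$ there, and put $\mathcal E(U)=\mathcal Q(U,U)$.*

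**(b) Extension.** *Given $f_r\in C^\infty\cap\dot H^{\nu_r}$ for $r<k$, there is exactly one $U\in\mathcal H$ with $\Delta_m^kU=0$ and $B_rU=f_r$ for $r<k$. It satisfies*

$$B_{r'}U=(-1)^rc_r\,(-\Delta_x)^{\nu_r}f_r\qquad(r<k).$$

**(c) Sharp trace inequality.** *Let $U\in\mathcal H$. Then $B_rU\in\dot H^{\nu_r}$ for $r<k$. If $U_D$ is the solution with the same Dirichlet data, then*

$$\mathcal E(U)=\sum_{r<k}c_r\,[B_rU]_{\nu_r}^2+\|U-U_D\|^2.$$

*Hence $\mathcal E(U)\ge\sum_{r<k}c_r[B_rU]^2_{\nu_r}$, with equality if and only if $\Delta_m^kU=0$.*

The integrals in (3) need not converge for a general function in $W^{k,2}$, so (3) has to be extended by continuity. On Case's class, (4) is that extension (Section 5). The theorem contains the symmetry assertion of [4, Theorem 3.6], together with [4, Theorems 1.1, 1.2, 5.1, 5.2, 6.1 and Corollary 6.2].

## 3. The problem on the half line

In this section functions depend only on $y$, and $-\Delta_x$ is replaced by $1$. So $-\Delta_m$ becomes $L=1-T$, and (2) defines numbers $b_ru$ by

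$$\frac{D_ru(0)}{g_r}=\sum_{i+2\ell=r}\frac{4^{-\ell}}{\ell!\,(1-\nu_i)_\ell}\,\frac{b_iu}{g_i}. \tag{5}$$

Call $u$ *regular* if it is smooth on $(0,\infty)$ and every $D_ru$ extends continuously to $0$. For $0\le r<2k$ define the regular functions

$$\phi_r=\frac{y^{a_r}}{g_r}\sum_{\ell\ge0}\frac{(y^2/4)^\ell}{\ell!\,(1-\nu_r)_\ell}=\frac{\Gamma(1-\nu_r)}{2^{\nu_r}g_r}\,y^\gamma I_{-\nu_r}(y),$$

$$h_r=\phi_r+\kappa_r\phi_{r'}=\frac{2^{1-\nu_r}}{\Gamma(\nu_r)\,g_r}\,y^\gamma K_{\nu_r}(y).$$

The left side of (5) is the coefficient of $y^{a_r}$ in $u$. Comparing (5) with the series for $\phi_r$ therefore gives

$$b_i\phi_r=\delta_{ir},\qquad b_ih_r=\delta_{ir}+\kappa_r\delta_{ir'}. \tag{6}$$

**Lemma 1.** *The functions $\phi_0,\dots,\phi_{2k-1}$ form a basis of the solutions of $L^ku=0$ on $(0,\infty)$.*

*Proof.* Put $p(t)=t(t-s)$, so that $T(y/2)^{2t}=p(t)(y/2)^{2t-2}$. For $\delta=\alpha-\beta\notin\mathbb Z$ let

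$$\psi_{\alpha,\beta}=\sum_{\ell\ge0}\frac{(y/2)^{2\alpha+2\ell}}{\ell!\,\Gamma(1+\delta+\ell)}.$$

Then

$$\delta\,(T-1)\psi_{\alpha,\beta}=p(\alpha)\,\psi_{\alpha-1,\beta}-p(\beta)\,\psi_{\alpha,\beta-1}. \tag{7}$$

Indeed, on comparing coefficients of $(y/2)^{2\alpha+2\ell-2}$, this says

$$\delta\,\bigl[p(\alpha+\ell)-\ell(\delta+\ell)\bigr]=p(\alpha)(\delta+\ell)-p(\beta)\,\ell.$$

Both sides are affine in $\ell$, and they agree at $\ell=0$ and at $\ell=-\delta$.

Each $\phi_r$ is a multiple of some $\psi_{\alpha,\beta}$ with $\{\alpha,\beta\}=\{i,\,s+j\}$, where $i,j\ge0$ are integers and $i+j=k-1$. By (7), applying $L$ produces terms in which $i$ or $j$ is lowered by one. Neither becomes negative, because $p(0)=p(s)=0$. Hence $L^k\phi_r=0$. The $\phi_r$ are independent by (6), and the equation has order $2k$. ∎

Now put

$$\langle u,v\rangle=\sum_{j=0}^k\binom kj\int_0^\infty D_ju\,D_jv\;\omega_j\,dy.$$

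Let $H$ be the space of $u$ such that $D_0u,\dots,D_{k-1}u$ are locally absolutely continuous on $[0,\infty)$ and $\|u\|^2=\langle u,u\rangle<\infty$. Every $h_r$ lies in $H$.

For $r<k$ and $0<y<1$, (1) gives $|D_ru(0)|\le|D_ru(y)|+\int_0^1|D_{r+1}u|\,\omega_{r+1}$. Averaging in $y$ and applying Cauchy–Schwarz, we get

$$|D_ru(0)|+|b_ru|\le C\|u\|\qquad(r<k). \tag{8}$$

Call a pair $u,v\in H$ *admissible* if $v$ is regular, and either $u$ has bounded support or $v$ decays exponentially with all its derivatives.

**Lemma 2.** *There are real constants $R_{ij}=R_{ji}$ such that the symmetric form*

$$q(u,v)=\langle u,v\rangle+\sum_{i,j<k}R_{ij}\,b_iu\,b_jv$$

*on $H$ satisfies, for every admissible pair,*

$$q(u,v)=\int_0^\infty u\,L^kv\;y^m\,dy+\sum_{r<k}(-1)^r\,b_ru\,b_{r'}v. \tag{9}$$

*Proof.* For $j\le k$, (1) gives the telescoping identity

$$\partial_y\sum_{i<j}(-1)^iD_iu\,D_{2j-1-i}v=u\,D_{2j}v\;y^m-D_ju\,D_jv\;\omega_j.$$

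The sum on the left tends to $0$ at infinity, since it and its derivative are integrable there. Integrating and using $L^k=\sum_j\binom kjD_{2j}$, we obtain

$$\int_0^\infty u\,L^kv\;y^m\,dy=\langle u,v\rangle-\sum_{0\le i<j\le k}(-1)^i\binom kjD_iu(0)\,D_{2j-1-i}v(0).$$

By (5), $D_ru(0)$ equals $b_ru$ plus a combination of $b_{r-2}u,\ b_{r-4}u,\dots$. After this substitution, every boundary term has odd total index at most $2k-1$. The terms of total index $2k-1$ come from $j=k$, and they cancel the sum in (9). So the right side of (9) equals

$$\langle u,v\rangle+\sum_{i<k,\ j<2k}R_{ij}\,b_iu\,b_jv \tag{10}$$

for certain constants $R_{ij}$. Set $R_{ij}=0$ for $k\le i<2k$. The resulting $2k\times2k$ matrix satisfies

$$R_{ij}=0\quad\text{unless $i+j$ is odd and $i+j<2k-1$.} \tag{11}$$

Take any $i,j\ge0$ with $i+j$ odd and $i+j<2k-1$, and let $u=h_i$, $v=h_j$. We have $L^kh_j=0$, and the pairs $\{i,i'\}$ and $\{j,j'\}$ are disjoint. By (6), the right side of (9) therefore vanishes. So (10) gives

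$$0=\langle h_i,h_j\rangle+R_{ij}+\kappa_jR_{ij'}+\kappa_iR_{i'j}+\kappa_i\kappa_jR_{i'j'}.$$

The last three terms vanish by (11), because $i+j'$ and $i'+j$ are even and $i'+j'>2k-1$. Hence

$$R_{ij}=-\langle h_i,h_j\rangle.$$

Together with (11), this shows that the whole matrix is symmetric. Its rows of index at least $k$ vanish, so those columns vanish too. Thus (10) is $q(u,v)$. ∎

From now on, extend $\langle\cdot,\cdot\rangle$ and $q$ to complex-valued functions as Hermitian forms.

**Lemma 3.** *For $u\in H$ put $\Pi u=\sum_{r<k}(b_ru)\,h_r$. Then*

$$q(u,u)=\sum_{r<k}c_r|b_ru|^2+\|u-\Pi u\|^2. \tag{12}$$

*Moreover, $L^ku=0$ if and only if $u=\Pi u$.*

*Proof.* Write $h=\Pi u$ and $w=u-h$. By (6), for $r<k$ we have $b_rw=0$ and $b_{r'}h=\kappa_rb_ru$. Since $L^kh=0$, (9) gives

$$q(w,h)=0,\qquad q(h,h)=\sum_{r<k}c_r|b_ru|^2.$$

By definition $q(w,w)=\|w\|^2$. The symmetry of $q$ now gives (12).

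Suppose $L^ku=0$. Then $L^kw=0$, so $w$ is regular by Lemma 1. Let $\chi$ be a smooth compactly supported cutoff equal to $1$ on $[0,1]$, and put $w_t=\chi(y/t)w$. By (9), $\langle w_t,w\rangle=q(w_t,w)=0$. On $y\ge1$ the norm of $H$ is equivalent to the ordinary $W^{k,2}(y^m)$ norm, so $w_t\to w$ in $H$ as $t\to\infty$. Thus $w=0$. The converse follows from Lemma 1. ∎

## 4. Proof of the theorem

**Reduction to the half line.** Let $U\in\mathcal H$ and $j<k$. Repeated integration of (1) expresses $D_jU(\cdot,y)$ as a linear combination of the traces $D_iU|_{y=0}$, $i<k$, plus an $L^2(\mathbb R^n)$-valued integral of $D_kU$. By (2), these traces have locally integrable Fourier transforms.

Take the Fourier transform of these formulas. It follows that $\hat U$ is a locally integrable function, and that for almost every $\xi$ we have $\widehat{D_jU}(\xi,\cdot)=D_j\hat U(\xi,\cdot)$ for $j\le k$. For $j<k$ this includes the value at $y=0$.

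Define $u_\xi$ by $\hat U(\xi,y)=u_\xi(|\xi|y)$. Homogeneity and Plancherel's theorem show that $u_\xi\in H$ for almost every $\xi$, and

$$\widehat{B_rU}(\xi)=|\xi|^{a_r}\,b_ru_\xi\quad(r<k),\qquad \langle U,V\rangle=\int|\xi|^{2\gamma}\langle u_\xi,v_\xi\rangle\,d\xi. \tag{13}$$

Also, $\Delta_m^kU=0$ if and only if $L^ku_\xi=0$ for almost every $\xi$. By (8) and (13),

$$[B_rU]^2_{\nu_r}=\int|\xi|^{2\gamma}|b_ru_\xi|^2\,d\xi\le C\|U\|^2\qquad(r<k). \tag{14}$$

**Proof of (a).** Take $R_{ij}$ from Lemma 2. The right side of (4) is bounded on $\mathcal H$ by (14). By (13) it equals

$$\int|\xi|^{2\gamma}\,q(u_\xi,v_\xi)\,d\xi. \tag{15}$$

If $U$ and $V$ have compact support, then $u_\xi$ and $v_\xi$ are regular with bounded support, and the first identity in (13) holds for all $r<2k$. By (9) and Plancherel's theorem, (15) then equals (3).

**Proof of (b).** For $r<k$ and $f\in C^\infty\cap\dot H^{\nu_r}$ define $P_rf$ by

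$$\widehat{P_rf}(\xi,y)=|\xi|^{-a_r}\,h_r(|\xi|y)\,\hat f(\xi).$$

Lemma 1 gives $\Delta_m^kP_rf=0$, and scaling gives $\|P_rf\|=\|h_r\|\,[f]_{\nu_r}$. In Section 5 we check that $P_rf\in\mathcal C$.

The multiplier of $D_jP_r$ is

$$|\xi|^{a_j-a_r}(D_jh_r)(|\xi|y). \tag{16}$$

It is continuous in $y\ge0$. For bounded $y$ it is $O((1+|\xi|)^{a_j})$, because $D_jh_r(t)$ is bounded and is $O(t^{a_r-a_j})$ when $j<r$. So we may let $y\to0$ in the sense of tempered distributions. By (2) and (5) this gives

$$\widehat{B_jP_rf}=|\xi|^{a_j-a_r}(b_jh_r)\,\hat f\qquad(j<2k).$$

Now use (6) and $a_{r'}-a_r=2\nu_r$:

$$B_rP_rf=f,\qquad B_{r'}P_rf=\kappa_r(-\Delta_x)^{\nu_r}f,\qquad B_jP_rf=0\quad(j\ne r,r').$$

Thus $U=\sum_{r<k}P_rf_r$ lies in $\mathcal H$ and has all the stated properties. Any solution in $\mathcal H$ satisfies $u_\xi=\Pi u_\xi$ almost everywhere by Lemma 3, so it is determined by its Dirichlet data.

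**Proof of (c).** By (14), $B_rU\in\dot H^{\nu_r}$ for $r<k$, so $U_D$ exists. By construction $\hat U_D(\xi,y)=(\Pi u_\xi)(|\xi|y)$. Apply (12) to $u_\xi$, multiply by $|\xi|^{2\gamma}$ and integrate. By (13)–(15) the result is the stated identity. The remainder vanishes exactly when $u_\xi=\Pi u_\xi$ almost everywhere, that is, when $\Delta_m^kU=0$. ∎

### The Sobolev and Lebedev–Milin forms

Lieb's inequality [10] states that, for $0<\nu<n/2$ and $f\in\dot H^\nu$,

$$[f]_\nu^2\ge S_{n,\nu}\,\|f\|^2_{L^{2n/(n-2\nu)}},\qquad S_{n,\nu}=\frac{\Gamma(\frac n2+\nu)}{\Gamma(\frac n2-\nu)}\operatorname{Vol}(S^n)^{2\nu/n}.$$

Equality holds exactly for $f=A(\varepsilon+|x-z|^2)^{\nu-n/2}$, with $A\in\mathbb R$, $\varepsilon>0$ and $z\in\mathbb R^n$. Applying this to each term in (c) gives [4, Theorems 1.3 and 6.4].

**Corollary.** *If $\gamma<n/2$, then every $U\in\mathcal H$ satisfies*

$$\mathcal E(U)\ge\sum_{r<k}c_r\,S_{n,\nu_r}\,\|B_rU\|^2_{L^{2n/(n-2\nu_r)}}.$$

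*Equality holds if and only if $\Delta_m^kU=0$ and, for each $r<k$, $B_rU=A_r(\varepsilon_r+|x-z_r|^2)^{\nu_r-n/2}$ for some $A_r\in\mathbb R$, $\varepsilon_r>0$ and $z_r\in\mathbb R^n$. By (b), every choice of these parameters occurs.*

When $n=2\gamma$, we treat the term $r=0$ by Beckner's inequality [1] in its stereographic form:

$$[f]^2_{n/2}\ge2\,n!\operatorname{Vol}(S^n)\log\int e^{f-\bar f}\,d\mu,\qquad d\mu=\frac{2^n\,dx}{\operatorname{Vol}(S^n)(1+|x|^2)^n},\qquad \bar f=\int f\,d\mu.$$

Equality holds exactly when $f$ equals $-n\log\frac{\varepsilon+|x-z|^2}{1+|x|^2}$ up to an additive constant. Inserting this in (c) gives the Lebedev–Milin inequality [4, Theorem 1.4] with its equality cases. (The factor $n$ in the extremals is missing in [4].)

## 5. Routine facts about the function classes

**A criterion for membership in $\mathcal C$.** *A function $U$, smooth for $y>0$, lies in $\mathcal C$ if and only if all $\nabla_x^iD_rU$ extend continuously to $y=0$.*

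The condition is necessary because $T$ and $\partial_{x_j}$ preserve $\mathcal C$, and $D_1U$ is continuous up to the boundary for $U\in\mathcal C$.

Conversely, Borel's lemma gives $V\in\mathcal C$ with expansion $\sum_ry^{a_r}g_r^{-1}D_rU|_{y=0}$. Then all $\nabla_x^iD_r(U-V)$ vanish at $y=0$. By repeated integration of (1) they vanish to infinite order, locally uniformly in $x$. So all ordinary derivatives of $U-V$ do too, and $U-V\in C^\infty_{\rm even}$.

**$P_rf$ lies in $\mathcal C$.** For $f\in C_c^\infty$, this follows from the criterion, the bound on (16) and dominated convergence.

In general $f\in L^2+L^\infty$. Write

$$\Gamma(\tfrac n2+\nu)(1+|x|^2)^{-n/2-\nu}=\int_0^\infty e^{-t(1+|x|^2)}\,t^{n/2+\nu-1}\,dt.$$

By the integral formula for $K_\nu$, the Fourier transform of this function is a multiple of $|\xi|^\nu K_\nu(|\xi|)$. Hence

$$P_rf(x,y)=\text{const}\cdot y^{a_{r'}}\int\frac{f(z)\,dz}{(|x-z|^2+y^2)^{n/2+\nu_r}}.$$

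Over any ball on which $f$ vanishes, this is $y^{a_{r'}}$ times a smooth function of $(x,y^2)$, so it satisfies the criterion there. Given a ball, split $f$ into a $C_c^\infty$ function and a function vanishing on that ball. The criterion is local, so the claim follows.

**Case's class lies in $\mathcal H$.** Let $\mathcal W$ consist of the $U\in\mathcal C$ with $\nabla_x^iD_jU\in L^2(\omega_j)$ for $i+j\le k$, with the corresponding norm. Applying (8) to $U(x,\cdot)$ shows that $D_rU|_{y=0}\in L^2$ for $r<k$. By (2), $\mathcal W\subset\mathcal H$. As in Lemma 3, $\chi(|x|/t)\chi(y/t)U\to U$ in $\mathcal W$. So (4) is the unique continuous extension of (3) from compactly supported functions to $\mathcal W$.

It remains to see that $\mathcal C\cap W^{k,2}(y^m)$ embeds continuously in $\mathcal W$. For $m=0$ or $k=1$ the two spaces coincide. Otherwise, let $U\in\mathcal C\cap W^{j,2}(y^m)$ with $j\ge2$. Since $\partial_y^2y^{2s}\notin L^2(y^m)$ near $0$, the coefficient of $y^{2s}$ in $U$ vanishes. Therefore

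$$TU=U_{yy}+m\int_0^1U_{yy}(x,\tau y)\,d\tau.$$

For $\tau\le1$, the dilation $y\mapsto\tau y$ has norm at most $\tau^{s-1}$ on $W^{j-2,2}(y^m)$, and this bound is integrable in $\tau$. So $T$ maps $\mathcal C\cap W^{j,2}(y^m)$ boundedly into $\mathcal C\cap W^{j-2,2}(y^m)$. Iterating gives the embedding.

## 6. A remark on conformal covariance

The covariance of the $B_r$ [4, Theorem 4.4] was not needed above, but it also follows quickly from (2), using the formal eigenfunctions of [9]. Define $\nu_r$ and $B_r$ for all $r\ge0$ by the same formulas. Then (2) says that, as formal series,

$$y^{n/2-\gamma}U\sim\sum_{r\ge0}g_r^{-1}F_r(B_rU),\qquad F_rf=y^{n/2-\nu_r}\sum_{\ell\ge0}\frac{(-y^2\Delta_x/4)^\ell f}{\ell!\,(1-\nu_r)_\ell},$$

and this decomposition determines the $B_rU$.

Comparing coefficients shows that $F_rf$ is the only series $y^{n/2-\nu_r}(f+y^2f_1+y^4f_2+\cdots)$ on which $(y\partial_y-\frac n2)^2+y^2\Delta_x$ acts as $\nu_r^2$. This operator is the hyperbolic Laplacian plus $n^2/4$, so it commutes with every Möbius map $\Phi$ of the half space.

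Away from its pole, $\Phi=(X,\,y\Omega)$, where $X$ and the conformal factor $\Omega$ are smooth functions of $(x,y^2)$. By uniqueness, $(F_rf)\circ\Phi=F_r(\Omega^{n/2-\nu_r}f\circ\Phi)$, with the argument on the right restricted to $y=0$. Hence

$$B_r\bigl(\Omega^{n/2-\gamma}\,U\circ\Phi\bigr)=\Omega^{n/2-\nu_r}\,(B_rU)\circ\Phi\qquad\text{on }y=0.$$

For the earlier fourth-order case on general manifolds, see [2].
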